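\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\z{{\bf z}}
\def\q{{\bf q}_\infty}
\def\B{{\mathcal B}}
\def\tr{\operatorname{tr}}

\title{Sharp discreteness conditions for two Heisenberg translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40; Secondary 51M10, 32M15, 20H10}
\keywords{Complex hyperbolic geometry, Heisenberg translations, triangle groups, discreteness.}

\begin{document}
\maketitle

\begin{abstract}
We enlarge the set of pairs of unipotent maps $A,B\in{\rm SU}(2,1)$ that Kalane and Parker showed to generate a discrete free group, and we obtain optimal bounds on explicit ranges of the parameters. When the vertical parts of both maps vanish we solve the problem completely: the group is discrete and free exactly when none of $AB$, $AB^{-1}$, $[A,B]$ is elliptic. The proof also determines all discrete faithful complex hyperbolic triangle groups of type $[m_1,m_2,0]$.
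\end{abstract}

\section{Introduction}

Deciding when two parabolic M\"obius maps generate a discrete free group is a classical problem; see Lyndon and Ullman \cite{lu}. We study its analogue for the complex hyperbolic plane. Two unipotent elements of ${\rm SU}(2,1)$ with different fixed points can be conjugated to
\begin{equation}\label{eq-AB}
A=\begin{pmatrix} 1 & -\sqrt{2}s_1e^{-i\theta_1} & -s_1^2+it_1 \\ 0 & 1 & \sqrt{2}s_1e^{i\theta_1} \\ 0 & 0 & 1 \end{pmatrix},\quad
B=\begin{pmatrix} 1 & 0 & 0 \\ \sqrt{2}s_2e^{i\theta_2} & 1 & 0 \\ -s_2^2+it_2 & -\sqrt{2}s_2e^{-i\theta_2} & 1 \end{pmatrix},
\end{equation}
where $s_j\ge0$ and $(s_j,t_j)\ne(0,0)$. Put $\theta=\theta_1-\theta_2$, with $\theta=0$ if $s_1s_2=0$. After inverting a generator we may, and always do, assume $|\theta|\le\pi/2$. Define $r>0$, $\alpha\in[-\pi/2,\pi/2]$, $\sigma$ and $T$ by
$$
s_2^2+it_2=re^{i\alpha},\qquad \sigma=s_1r^{1/2},\qquad T=t_1r.
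$$
The four numbers $\sigma,T,\alpha,\theta$ determine the pair up to conjugacy. For $k\in\Z$ we have
\begin{equation}\label{eq-trace}
\tr(A^kB)=3-4ks_1s_2\cos\theta+(k^2\sigma^2-ikT)e^{-i\alpha}.
\end{equation}

Kalane and Parker \cite[Theorem 1.2]{kp} gave four sufficient conditions for $\langle A,B\rangle$ to be discrete and free. The first is independent of $\theta$. The second is $\sigma\ge2+2\cos^{3/2}\alpha\cos\theta$, and the third is the same with $A$ and $B$ exchanged. The fourth is $s_1s_2\ge4\cos^3(\theta/3)$. Kalane and Platis \cite{kpl} extended conditions of this kind to ${\rm Sp}(2,1)$. Parker and Will \cite{pw} studied the case where $AB$ is also unipotent, and Jiang and Xie \cite{jx} improved the conditions of both \cite{kp} and \cite{pw} using a variant of Klein's combination theorem.

Call $w\in\C$ \emph{separating} if
$$
(|w|^2-4)^3\ge108\,(\Re w)^2,
$$
that is, if $w$ lies on or outside the nephroid $3e^{i\psi}+e^{3i\psi}$. Our result for general pairs is the following.

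\begin{theorem}\label{thm-main}
Each of the following conditions implies that $\langle A,B\rangle$ is discrete and freely generated by $A$ and $B$.
\begin{enumerate}
\item The numbers
$$
u_\pm=\sigma^2-iT+4is_1s_2\sin(\pm\theta-\alpha),\qquad w_k=e^{i\alpha}\tr(A^kB)+e^{3i\alpha}\quad(k\in\Z\setminus\{0\})
$$
are all separating. (This is automatic for $w_k$ when $|k|$ is large.)
\item Either $\sigma\ge\max\{2\sqrt2,\ 4\cos^{3/2}\alpha\cos\theta\}$, or $s_2=0$ and $\sigma^2\ge3\sqrt3/2$.
\item Condition (1) or (2) holds with $A$ and $B$ exchanged.
\item $s_1s_2\ge\max\{3/\sqrt2,\ 4\cos\theta\}$.
\end{enumerate}
Every pair satisfying one of the conditions of \cite[Theorem 1.2]{kp} satisfies (1) or (3).
\end{theorem}

The containment is strict. For instance, (1) holds when $t_1=t_2=0$, $\theta=\pi/2$ and $s_1s_2=1$, whereas \cite{kp} requires $s_1s_2\ge2$ for these $t_j$ and $\theta$. Part (1) is the classical isometric sphere argument carried out exactly. It may overlap with \cite{jx}, whose inequalities we have not been able to compare with ours in detail. Parts (2) and (4) are best possible in the following sense.

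\begin{corollary}\label{cor-sharp}
\begin{enumerate}
\item[(i)] Fix $B$, $s_1$ and $\theta$ with $\sigma\ge2\sqrt2$. Then $A$ and $B$ freely generate a discrete group for every $t_1$ if and only if $\sigma\ge4\cos^{3/2}\alpha\cos\theta$.
\item[(ii)] Fix $t_2$ and $s_1>0$, and let $s_2=0$. Then $A$ and $B$ freely generate a discrete group for every $t_1$ if and only if $s_1^2|t_2|\ge3\sqrt3/2$.
\item[(iii)] Fix $s_1$, $s_2$ and $\theta$ with $s_1s_2\ge3/\sqrt2$. Then $A$ and $B$ freely generate a discrete group for all $t_1,t_2$ if and only if $s_1s_2\ge4\cos\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm-main}. For necessity we make $AB$ elliptic, using the trace criterion of Section~\ref{sec-chs}. If the inequality in (i) fails, take $t_1=-s_1^2\tan\alpha$. By \eqref{eq-trace},
$$
\tr(AB)=3-4\sigma\cos^{1/2}\alpha\cos\theta+\sigma^2/\cos\alpha,
$$
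which lies in $(-1,3)$ because $2<\sigma<4\cos^{3/2}\alpha\cos\theta$. The same computation with $t_1=t_2=0$ proves (iii). In (ii) we have $\tr(AB)=3-t_1t_2-is_1^2t_2$. If $s_1^2|t_2|<3\sqrt3/2$, we can choose $t_1$ so that this equals $xe^{\pm2\pi i/3}$ with $0<x<3$.
\end{proof}

Thus $4\cos\theta$ is the optimal replacement for $4\cos^3(\theta/3)$ whenever $\cos\theta\ge3/(4\sqrt2)$, a range which includes $|\theta|\le57.9^\circ$. When $t_1=t_2=0$ we obtain the exact answer for every $\theta$. Let
$$
f(\tau)=|\tau|^4-8\Re(\tau^3)+18|\tau|^2-27.
$$

\begin{theorem}\label{thm-hor}
Suppose $t_1=t_2=0$ and write $S=s_1s_2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\langle A,B\rangle$ is discrete and freely generated by $A$ and $B$;
\item[(b)] none of $AB$, $AB^{-1}$, $[A,B]$ is elliptic;
\item[(c)] $S\ge4\cos\theta$ and $f(-1-S^2+4iS\sin\theta)\ge0$.
\end{enumerate}
\end{theorem}

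At $\theta=\pi/2$, for example, (c) says $S\ge(10\sqrt5-22)^{1/2}=0.600\ldots$. We deduce Theorem~\ref{thm-hor} from a result of independent interest.

\begin{theorem}\label{thm-tri}
Let $R_1,R_2,R_3\in{\rm SU}(2,1)$ be complex reflections of order two in complex lines. Suppose the mirrors of $R_1$ and $R_2$ are distinct and share an ideal point, which is not on the mirror of $R_3$. The following are equivalent:
\begin{enumerate}
\item[(a)] the $R_j$ define a discrete faithful representation of $\Z_2*\Z_2*\Z_2$;
\item[(b)] none of $R_1R_2R_3$ and $R_1(R_2R_1)^nR_3$, $n\in\Z$, is elliptic;
\item[(c)] $f(\tr R_1R_2R_3)\ge0$ and $\tr\bigl(R_1(R_2R_1)^nR_3\bigr)\ge3$ for all $n\in\Z$.
\end{enumerate}
\end{theorem}

This settles the discreteness and faithfulness problem for triangle groups of type $[m_1,m_2,0]$. Parts of that family were treated by Wyss-Gallifent \cite{wg}, by Monaghan, Parker and Pratoussevitch \cite{mpp}, and by Liao and Xie \cite{lx}. The case $m_1=m_2=0$, which is the curve $S=4\cos\theta$ in Theorem~\ref{thm-hor}, is the conjecture of Goldman and Parker \cite{gp} proved by Schwartz \cite{sch}. Gongopadhyay and Pratoussevitch \cite{gpr} recently gave a short proof of that case. Like \cite{mpp,lx,gpr}, we start from the isometric sphere of $R_3$. As in \cite{gpr}, the difficulty is that it can overlap two of its translates. They deal with this by a wall built from the fixed points of $R_1R_2R_3$. We keep the overlapping spheres and use an invariant Hermitian form to show that the orbit of $\infty$ never enters the overlap.

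We do not determine the whole four-dimensional set of discrete free pairs, nor the optimal form of Theorem~\ref{thm-main}(4) for $\cos\theta<3/(4\sqrt2)$. The natural guess, that (a) and (b) of Theorem~\ref{thm-hor} are equivalent for all $t_1,t_2$, is false. We give a counterexample in Section~\ref{sec-example}.

\section{Background}

General references for this section are \cite{gol} and \cite[Section 2]{kp}.

\subsection{Complex hyperbolic space}\label{sec-chs}
We use the form $\langle\z,{\bf w}\rangle=z_1\bar w_3+z_2\bar w_2+z_3\bar w_1$ on $\C^3$. Its negative lines make up ${\bf H}^2_\C$ and its null lines make up $\partial{\bf H}^2_\C$. An isometry is elliptic if it fixes a point of ${\bf H}^2_\C$. In a discrete group such an element has finite order.

By \cite[Theorem 6.2.4]{gol}, an element of ${\rm SU}(2,1)$ with trace $\tau$ is elliptic if $f(\tau)<0$ and loxodromic if $f(\tau)>0$. The zero set of $f$ is the deltoid $2e^{i\phi}+e^{-2i\phi}$. For real $x$ we have $f(x)=f(xe^{\pm2\pi i/3})=(x+1)(x-3)^3$.

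\subsection{The Heisenberg group}
The boundary is the union of the point $\infty$, with lift $\q=(1,0,0)^t$, and the Heisenberg group $\mathfrak N=\C\times\R$. A point $z=(\zeta,v)$ of $\mathfrak N$ has standard lift $\z=(-|\zeta|^2+iv,\sqrt2\zeta,1)^t$ and vertical projection $\zeta$. We write $o=(0,0)$. For standard lifts,
$$
\langle\z,\z'\rangle=-|\zeta-\zeta'|^2+i\bigl(v-v'+2\Im(\zeta\bar\zeta')\bigr),
$$
and the Cygan distance is $|\langle\z,\z'\rangle|^{1/2}$. Translation by $(\zeta_0,v_0)$ is the map $(\zeta,v)\mapsto(\zeta+\zeta_0,v+v_0+2\Im(\zeta_0\bar\zeta))$. Translations, rotations about the vertical axis and the map $(\zeta,v)\mapsto(\bar\zeta,-v)$ are Cygan isometries. The matrix $A$ is translation by $(s_1e^{i\theta_1},t_1)$. Conjugating by the matrix that swaps the first and third coordinates exchanges the roles of $A$ and $B$.

\begin{lemma}\label{lem-convex}
If $U$ is unipotent and $\z,\z'$ are null, then $k\mapsto|\langle U^k\z,\z'\rangle|$ is convex on $\Z$.
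\end{lemma}

\begin{proof}
We may assume $U$ is a translation. If either vector represents $\infty$, the function is constant. Otherwise use standard lifts. Then $-\Re\langle U^k\z,\z'\rangle$ is a non-negative convex function of $k$ and $\Im\langle U^k\z,\z'\rangle$ is affine, so the modulus is convex.
\end{proof}

\subsection{Isometric spheres}
If $P\in{\rm SU}(2,1)$ does not fix $\infty$, put
$$
\B(P)=\{z:|\langle P\z,\q\rangle|<|\langle\z,\q\rangle|\}.
$$
This is the open Cygan ball with centre $P^{-1}(\infty)$ and radius $|\langle P\q,\q\rangle|^{-1/2}$. Its boundary is the isometric sphere of $P$, and $P$ maps the complement of its closure onto $\B(P^{-1})$.

\subsection{A discreteness criterion}
We use Klein's combination theorem in the following form.

\begin{lemma}\label{lem-klein}
Let $X\subset\partial{\bf H}^2_\C$ be open and non-empty. Suppose $A^kX\cap X=\emptyset$ and $B^nA^kX\subset X$ for all non-zero integers $k,n$. Then $\langle A,B\rangle$ is discrete and freely generated by $A$ and $B$.
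\end{lemma}

\begin{proof}
A reduced word $\gamma=A^jB^{n}\cdots B^{m}A^i$ maps $A^lX$ into $A^jX$ whenever $l\ne-i$. Hence it moves one of $X$, $AX$, $A^2X$ off itself. So does every non-trivial power of $A$. Therefore all non-trivial reduced words lie outside a fixed neighbourhood of the identity.
\end{proof}

\section{The intersection of two Cygan balls}

Let $b=(D,t)$ with $D,t\ge0$. For $z=(\zeta,v)$ write $\eta=\Im\zeta$ and
\begin{equation}\label{eq-Nv}
\langle\z,{\bf o}\rangle=-N_0+iv_0,\qquad\langle\z,{\bf b}\rangle=-N_1-iv_1.
\end{equation}
Then $N_0=|\zeta|^2$, $N_1=|\zeta-D|^2$ and $v_0+v_1=t-2D\eta$. For the balls that arise from ideal triangle groups, the threshold in the next lemma was found in \cite{gpr}.

\begin{lemma}\label{lem-balls}
The open Cygan balls of radius $1$ about $a,b\in\mathfrak N$ are disjoint if and only if $w=-\langle{\bf a},{\bf b}\rangle$ is separating. This is the case whenever $6\Re w+(\Im w)^2\ge24$.
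\end{lemma}

\begin{proof}
Applying a Cygan isometry, we may take $a=o$ and $b=(D,t)$ as above, so that $w=D^2+it$. If $D\ge2$, the balls have disjoint vertical projections, and $(|w|^2-4)^3\ge(3D^4/4)^3\ge108D^4$.

Otherwise write $D^2=4x^3$ with $0\le x<1$, and put $y=\sqrt{1-x^2}$. Then $w$ is separating exactly when $t^2\ge4+12x^2-16x^6$, that is, when $t\ge t_D=2y(1+2x^2)$. In that case every $z$ satisfies
\begin{align*}
|\langle\z,{\bf o}\rangle|+|\langle\z,{\bf b}\rangle|&\ge x(N_0+N_1)+y(v_0+v_1)\\
&\ge x(D^2/2+2\eta^2)+y(t_D-2D\eta)=2+2x(\eta-y\sqrt x)^2,
\end{align*}
so the balls are disjoint. If instead $t=\lambda t_D$ with $0\le\lambda<1$, take $\zeta=D/2+i\lambda y\sqrt x$ and $v=\lambda y$. Then $N_0=N_1\le x$ and $v_0=v_1=\lambda y$, so $z$ lies in both balls.

Finally, $t_D^2\le12(1-x^2)(1+2x^2)\le24(1-x^3)=24-6D^2$, where the second inequality reduces to $2x^3\le1+x$. This gives the last assertion.
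\end{proof}

\section{Domains bounded by Cygan spheres}

In this section and the next we conjugate by a dilation and a rotation so that $r=1$ and $\theta_2=0$. Put $c=\cos\alpha$ and $d=2c^{3/2}$. Then $s_1=\sigma$, $t_1=T$, $s_2=\sqrt c$ and $t_2=\sin\alpha$. For $n\ne0$, the ball $\B(B^{-n})$ has centre $b_n=B^n(\infty)$. The vertical projection $\zeta_n$ of $b_n$ and the radius $\rho_n$ of the ball are given by
\begin{equation}\label{eq-centres}
\zeta_n=\frac{-\sqrt c}{nc-i\sin\alpha},\qquad\rho_n^2=\frac1{|n|\,|nc-i\sin\alpha|}.
\end{equation}
In particular $\rho_{\pm1}=1$, $\zeta_{-1}-\zeta_1=d$, and ${\bf b}_{\pm1}=(-e^{\pm i\alpha},\ \mp\sqrt{2c}\,e^{\pm i\alpha},\ 1)^t$. Multiplying out gives
\begin{equation}\label{eq-uw}
\begin{aligned}
-\langle A{\bf b}_{\pm1},{\bf b}_{\pm1}\rangle&=u_\pm,\\
-\langle A^k{\bf b}_1,{\bf b}_{-1}\rangle&=3e^{i\alpha}+e^{3i\alpha}-4ks_1s_2e^{i\alpha}\cos\theta+k^2\sigma^2-ikT=w_k.
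\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}(1)}
Let $X=\B(B)\cup\B(B^{-1})$. By Lemma~\ref{lem-convex}, a Cygan ball that misses its image under $A$ also misses its image under every $A^k$ with $k\ne0$. So by Lemma~\ref{lem-balls} and \eqref{eq-uw}, condition (1) is equivalent to
\begin{equation}\label{eq-disjoint}
A^kX\cap X=\emptyset\quad\text{for all }k\ne0.
\end{equation}
Assume this, and let $z\in A^kX$ with $k\ne0$. Since $A^kX$ is open, $z\notin\overline X$. Hence the convex function $h(n)=|\langle B^n\z,\q\rangle|$ satisfies $h(\pm1)>h(0)$. It follows that $h(n)>h(n-1)$ for $n\ge1$, which says $B^nz\in\B(B^{-1})$. Likewise $B^nz\in\B(B)$ for $n\le-1$. Lemma~\ref{lem-klein} now applies. \qed

\medskip

The proofs of the first two conditions in \cite[Sections 4 and 5.1]{kp} place $X$ inside a fundamental domain for $\langle A\rangle$, so each of those conditions implies \eqref{eq-disjoint}. The third is the second with the generators exchanged, and the fourth implies the second \cite[Section 1]{kp}. This proves the last sentence of Theorem~\ref{thm-main}.

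We have $\Re u_\pm=\sigma^2$ and $\Re w_k=|k\sigma e^{i\theta}-d|^2$. Since $d\le2$ and $\cos\theta\ge0$, these are at least $4$ when $\sigma\ge2$ and $k\ne0,1$. Thus
\begin{equation}\label{eq-onlyw1}
\text{if $\sigma\ge2$ and $w_1$ is separating, then condition (1) holds.}
\end{equation}
From now on $D=|\sigma e^{i\theta}-d|$, so that $\Re w_1=D^2$.

\subsection{Proof of Theorem \ref{thm-main}(4)}
Write $S=s_1s_2$, $y=\sin\alpha$ and $4S\cos\theta=S^2-\delta$. By hypothesis $S^2\ge9/2$ and $\delta\ge0$. Exchanging the generators and applying complex conjugation if necessary, we may assume $|t_1|/s_1^2\ge t_2/s_2^2\ge0$. Then $y\ge0$, $\sigma^2=S^2/c>4$ and $|T|\ge\sigma^2\tan\alpha\ge S^2y$. By \eqref{eq-uw},
$$
D^2=4c^3+S^2y^2/c+\delta c,\qquad\Im w_1=y(6-4y^2-S^2+\delta)-T.
$$
By \eqref{eq-onlyw1} we may suppose $D<2$. Since $4(1-c^3)\le6y^2$,
$$
0<4-D^2\le y^2\Bigl(6-\frac9{2c}\Bigr)-\delta c.
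$$
Hence $c>3/4$ and $y^2<7/16<c$. Therefore $4-D^2\le y^2(3/2-\delta)$, and in particular $\delta<3/2$.

If $T\le-S^2y$, then $\Im w_1\ge y(6-4y^2)\ge3y$. If $T\ge S^2y$, then $-\Im w_1\ge y(2S^2-6-\delta)\ge y(3-\delta)$. In both cases
$$
(\Im w_1)^2\ge y^2(9-6\delta)\ge6(4-D^2).
$$
So $w_1$ is separating by Lemma~\ref{lem-balls}, and \eqref{eq-onlyw1} finishes the proof. \qed

\section{Domains bounded by fans}

In \cite{kp} the fundamental slab for $\langle A\rangle$ is perpendicular to the direction of translation. We tilt it, as one tilts the half-plane in the parabola theorem for continued fractions. The first lemma is a version of the cardioid estimate of \cite[Section 5.3]{kp}. Let $\kappa$ be the $2\pi$-periodic function with $\kappa(\gamma)=\cos^3(\gamma/3)$ for $|\gamma|\le\pi$, and put $\kappa_1=\kappa(3\alpha)$ and $\kappa_2=\kappa(3\alpha+\pi)$.

\begin{lemma}\label{lem-cardioid}
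Let $|e|=1$ and $\delta>0$, and let $\zeta,\zeta'$ be the vertical projections of $z$ and $Bz$. If $\Re\bigl(\bar e(\zeta-\zeta_{-1})\bigr)\ge\delta$, then
$$
-\kappa_1/\delta\le\Re\bigl(\bar e(\zeta'-\zeta_1)\bigr)\le\kappa_2/\delta.
$$
\end{lemma}

\begin{proof}
The third coordinate of $B\z$ is $-e^{-i\alpha}\langle\z,{\bf b}_{-1}\rangle$, and from the second we find
$$
\zeta'-\zeta_1=e^{3i\alpha}(\zeta-\zeta_{-1})/\langle\z,{\bf b}_{-1}\rangle.
$$
Write $\bar e(\zeta-\zeta_{-1})=\rho e^{i\psi_1}$, where $|\psi_1|<\pi/2$ and $1/\rho\le\cos\psi_1/\delta$. As $\Re\langle\z,{\bf b}_{-1}\rangle=-\rho^2$, we have $1/\langle\z,{\bf b}_{-1}\rangle=-\rho^{-2}e^{i\psi_2}\cos\psi_2$ with $|\psi_2|<\pi/2$. Thus
$$
\Re\bigl(\bar e(\zeta'-\zeta_1)\bigr)=-\rho^{-1}\cos\psi_2\cos(3\alpha+\psi_1+\psi_2).
$$
It now suffices to show $\cos\psi_1\cos\psi_2\cos(\gamma+\psi_1+\psi_2)\le\kappa(\gamma)$ for all $\gamma$. We may assume that the last factor is $\cos\psi_3$ with $|\psi_3|<\pi/2$ and $\psi_1+\psi_2+\psi_3\equiv-\gamma\pmod{2\pi}$. By concavity of $\log\cos$, the product is at most $\cos^3\bigl((\psi_1+\psi_2+\psi_3)/3\bigr)\le\kappa(\gamma)$.
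\end{proof}

\subsection{Proof of Theorem \ref{thm-main}(2) and (3)}
Part (3) follows from (1) and (2) by symmetry, so we prove (2). In both of its cases $\sigma>d$. Put
$$
e=\frac{\sigma e^{i\theta}-d}{D},\qquad D'=\frac{\sigma^2-d^2}{D},\qquad H=\frac{D+D'}4,
$$
and let $L(\zeta)=\Re\bigl(\bar e(\zeta-\zeta_*)\bigr)$, where $\zeta_*=(\zeta_1+\zeta_{-1})/2=-i\sqrt c\sin\alpha$. Then $A$ increases $L$ by $2H$, and
$$
L(\zeta_{-1})=H-D/2=-H+D'/2,\qquad L(\zeta_1)=-L(\zeta_{-1}).
$$
Let $X$ and $Y$ be the subsets of $\mathfrak N$ on which $|L|<H$ and $|L|>H$ respectively. Then $A^kX\subset Y$ for $k\ne0$. It is enough to prove $B^nY\cap Y=\emptyset$ for $n\ge1$. Indeed, the same then holds for $n\le-1$, so the open set $B^nY$ misses $\overline Y$ and lies in $X$, and Lemma~\ref{lem-klein} applies.

Apply Lemma~\ref{lem-cardioid} to the two components of $Y$, with $(e,D/2)$ and $(-e,D'/2)$ in place of $(e,\delta)$. It shows that $BY\cap Y=\emptyset$ provided
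\begin{equation}\label{eq-n1}
D^2\ge4\kappa_1,\qquad DD'\ge4\kappa_2,\qquad D'^2\ge4\kappa_1.
\end{equation}
For $n\ge2$ it suffices that both balls $\B(B^{\pm n})$ miss $Y$. This follows from
\begin{equation}\label{eq-n2}
|\zeta_n-\zeta_*|+\rho_n\le H\qquad(|n|\ge2).
\end{equation}

Suppose first that $s_2=0$ and $\sigma^2\ge3\sqrt3/2$. Then $D=D'=2H=\sigma$ and $4\kappa_1=4\kappa_2=3\sqrt3/2$, which gives \eqref{eq-n1}. Also $\zeta_n=\zeta_*=0$ and $\rho_n^2\le1/2<H^2$, which gives \eqref{eq-n2}.

Now suppose $\sigma\ge\max\{2\sqrt2,2d\cos\theta\}$. By \eqref{eq-onlyw1} we may assume $D<2$. Then $d>2\sqrt2-2$, so $c>1/2$ and $4\kappa_1=4c^3=d^2$. The inequality $\sigma\ge2d\cos\theta$ says exactly that $D\ge d$. Also $DD'\ge8-d^2\ge4$, and hence $D'>2$. This proves \eqref{eq-n1}.

Moreover $H^2\ge DD'/4\ge2-c^3$. For $|n|\ge2$ put $m=|nc-i\sin\alpha|\ge2c$. From \eqref{eq-centres},
$$
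|\zeta_n-\zeta_*|^2=\frac{c^3(c^2+n^2\sin^2\alpha)}{m^2}=c-c^3+\frac{c(2c^2-1)}{m^2},\qquad\rho_n^2\le\frac1{4c}.
$$
Therefore
$$
\bigl(|\zeta_n-\zeta_*|+\rho_n\bigr)^2+c^3\le2c-c^3+\frac{2c(2c^2-1)}{m^2}+\frac1{2c}.
$$
If $2c^2\ge1$, the right side is at most $3c-c^3\le2$. If $1/2<c<1/\sqrt2$, it is at most $2c+1/(2c)-c^3\le3/\sqrt2-1/8<2$. This proves \eqref{eq-n2}. \qed

\section{Overlapping Cygan spheres}

\subsection{Normalisation}
In Theorem~\ref{thm-tri}, (a) implies (b) because the listed words have infinite order in the free product. We now normalise the group, which will show that (b) implies (c).

Put the common ideal point of the first two mirrors at $\infty$. After a Heisenberg similarity, the mirror of $R_3$ is bounded by the circle $|\zeta|=1$, $v=0$. Then
$$
R_3(z_1,z_2,z_3)^t=(z_3,-z_2,z_1)^t,
$$
and $\B=\B(R_3)$ is the unit Cygan ball about $o$. The reflection in the vertical line over $a\in\C$ is
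$$
P_a(\zeta,v)=\bigl(2a-\zeta,\ v-4\Im(a\bar\zeta)\bigr).
$$
It satisfies $\tr(P_aR_3)=|2a|^2-1$, and the two mirrors meet in ${\bf H}^2_\C$ if $|a|<1$. After a rotation and possibly complex conjugation, we may take $R_2=P_a$ and $R_1=P_{a+s/2}$ with $s>0$ and $\Im a\ge0$. Then $U=R_1R_2$ is translation by $(s,t)$, where $t=4s\Im a\ge0$. The infinite dihedral group $\Gamma_\infty=\langle R_1,R_2\rangle$ consists of the translations $U^j$ and the reflections $P_{a+js/2}$, $j\in\Z$. These reflections are the elements $R_1(R_2R_1)^n$. Finally, $W=UR_3=R_1R_2R_3$ has trace $-1-s^2+it$.

Hence (b) implies (c), and (c) reads
\begin{equation}\label{eq-hyp}
|2a+js|\ge2\quad(j\in\Z),\qquad f(-1-s^2+it)\ge0.
\end{equation}
We assume \eqref{eq-hyp} until the end of Section~\ref{sec-prooftri}.

The ball $P_{a+js/2}\B$ projects to the open unit disc about $2a+js$, so it misses $\overline\B$. Choosing $j$ with $|\Re(2a+js)|\le s/2$ gives
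\begin{equation}\label{eq-16}
s^4+t^2\ge16s^2.
\end{equation}
If $s^2\ge1/2$, then $(s^4+t^2-4)^3\ge(8s^2)^3\ge108s^4$. Lemmas~\ref{lem-balls} and \ref{lem-convex} then show that $P\B$ misses $\overline\B$ for every $P\in\Gamma_\infty\setminus\{1\}$.

\subsection{An invariant form}
In this subsection $s^2<1/2$, and we write $s^2=2k(1-k)$ with $0<k<1/2$.

\begin{lemma}\label{lem-t}
We have $t\ge t_+=2(1+k)\sqrt{1-k^2}\ge2+s^2$.
\end{lemma}

\begin{proof}
The points $2e^{i\phi}+e^{-2i\phi}$ with $\cos\phi=-k$ and $\cos\phi=k-1$ have real part $-1-s^2$. Their imaginary parts are $\pm t_+$ and $\pm t_-$, where $t_-^2=4k(2-k)^3$. Note that $t_+^2-t_-^2=4(1-2k)^3>0$. As $f(-1-s^2+it)$ is a monic quadratic in $t^2$, it equals $(t^2-t_+^2)(t^2-t_-^2)$. By \eqref{eq-16}, $t^2-t_-^2\ge4k^2(3-4k)>0$. So \eqref{eq-hyp} gives $t\ge t_+$. Lastly, $t_+^2-(2+s^2)^2=4k^2(1-2k^2)>0$.
\end{proof}

Define
$$
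E(\z)=\Re\langle W\z,\z\rangle.
$$
Then $E(W\z)=E(\z)$. The sign of $E$ does not depend on the lift, and $E(\q)=1$.

Use the notation \eqref{eq-Nv} with $b=U(o)=(s,t)$, and put
$$
\mu=(v_0+v_1)/2=t/2-s\eta.
$$
For a standard lift, $R_3\z=(1,-\sqrt2\zeta,-N_0+iv_0)^t$ and $U^{-1}\z=(-N_1-iv_1,\sqrt2(\zeta-s),1)^t$. Taking the real part of their Hermitian product gives
\begin{equation}\label{eq-E}
E(\z)=\bigl|1-\zeta(\bar\zeta-s)\bigr|^2-v_0v_1=(1-N_0)(1-N_1)+s^2-v_0v_1.
\end{equation}

\begin{lemma}\label{lem-pos}
If $P\in\Gamma_\infty\setminus\{1,U\}$, then $E>0$ on $P\B$. If also $P\ne U^{-1}$, then $P\B$ misses $\overline\B$.
\end{lemma}

\begin{proof}
Let $z\in P\B$. Suppose $P$ is a reflection, so that $|\zeta-(2a+js)|<1$ for some $j$. By \eqref{eq-hyp}, $N_0>1$ and $N_1>1$. Since $\Im(2a+js)=t/(2s)$, we also have $|\mu|<s$. Thus $E(\z)>s^2-v_0v_1\ge s^2-\mu^2>0$. Disjointness from $\overline\B$ was noted above.

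Suppose $P=U^j$ with $j\ne0,1$. Then $|\eta|<1$, so $2\mu>t-2s>1$ by Lemma~\ref{lem-t}. Also $\Im\langle\z,U^j{\bf o}\rangle=v_0-2j\mu$ has modulus less than $1$. Hence $v_0$ and $-v_1=v_0-2\mu$ both have the sign of $j$, and the first expression in \eqref{eq-E} is positive. If $|j|\ge2$, then $|v_0|>1$, so $z\notin\overline\B$.
\end{proof}

\begin{lemma}\label{lem-neg}
We have $E\le0$ on $\overline\B\cap U\overline\B$.
\end{lemma}

\begin{proof}
On this set $N_j^2+v_j^2\le1$ for $j=0,1$. Exchanging the indices and replacing $\zeta$ by $s-\bar\zeta$ preserves these inequalities, $\eta$ and $E$. So we may assume $N=N_0\le N_1$. Put $V=\sqrt{1-N^2}$. Then $v_0,v_1\le V$. Hence $\mu\le V$ and
$$
v_0v_1=\mu^2-\bigl(\max(v_0,v_1)-\mu\bigr)^2\ge V(2\mu-V).
$$
By Lemma~\ref{lem-t},
$$
V\ge\mu\ge1+s^2/2-s\sqrt N\ge1-N/2,
$$
and so $N\le4/5$.

Substitute $N_1=N-2s\Re\zeta+s^2$ in \eqref{eq-E}. Using the Cauchy--Schwarz inequality and $(1-N)^2+V^2=2(1-N)$, we get
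\begin{align*}
E(\z)&\le2(1-N)+s^2N-tV+2s\bigl((1-N)\Re\zeta+V\eta\bigr)\\
&\le\bigl(\sqrt{2(1-N)}+s\sqrt N\bigr)^2-tV.
\end{align*}
It remains to show that
$$
g(N)=\frac{\bigl(\sqrt{2(1-N)}+s\sqrt N\bigr)^2}{\sqrt{1-N^2}}\le t\qquad\text{for }0\le N\le4/5.
$$
Logarithmic differentiation shows that $g'(N)$ has the sign of $s-\sqrt{2N(1-N)}$. So $g$ increases on $[0,k]$, decreases on $[k,1-k]$ and increases on $[1-k,1)$. It is therefore enough to check $N=k$ and $N=4/5$.

At the first point, $g(k)=t_+\le t$. At the second, $g(4/5)=\frac23(1+\sqrt2s)^2$. If $s\le5/8$, then
$$
t-g(4/5)\ge2+s^2-g(4/5)=\tfrac13(4-4\sqrt2s-s^2)>0.
$$
If $5/8\le s<1/\sqrt2$, then $t>3.9s$ by \eqref{eq-16}. The convex function $\frac23(1+\sqrt2s)^2-3.9s$ is negative at $s=5/8$ and at $s=1/\sqrt2$, hence between them.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tri}}\label{sec-prooftri}
We must show that \eqref{eq-hyp} implies (a). Let $Q_1,Q_2,\ldots$ be non-trivial elements of $\Gamma_\infty$. Set $z_0=\infty$ and $z_j=Q_jR_3(z_{j-1})$. We claim that
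\begin{equation}\label{eq-claim}
z_j\in Q_j\B\setminus\overline\B\qquad(j\ge1).
\end{equation}
We use induction on $j$. Since $z_{j-1}\notin\overline\B$, we have $z_j\in Q_j\B$. This ball misses $\overline\B$ except possibly when $s^2<1/2$ and $Q_j=U^{\pm1}$, so only those cases remain.

Suppose $Q_j=U$. Let $i$ be the largest index with $1\le i<j$ and $Q_i\ne U$, or $i=0$ if there is none. Then $z_j=W^{j-i}(z_i)$. We have $E(\z_i)>0$, by Lemma~\ref{lem-pos} or because $z_i=\infty$. By invariance, $E(\z_j)>0$. As $z_j\in U\B$, Lemma~\ref{lem-neg} gives $z_j\notin\overline\B$.

If $Q_j=U^{-1}$, argue in the same way with $E(U\z)=\Re\langle U^{-1}R_3\z,\z\rangle$. This form is invariant under $U^{-1}R_3$. By the two lemmas, it is positive at $\infty$ and on $P\B$ for $P\ne1,U^{-1}$, and non-positive on $U^{-1}\overline\B\cap\overline\B$. This proves \eqref{eq-claim}.

Every element of $\Gamma_\infty*\langle R_3\rangle$ outside $\Gamma_\infty$ has the form
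$$
\gamma=QR_3Q_nR_3\cdots Q_1R_3Q',
$$
with $n\ge0$, $Q,Q'\in\Gamma_\infty$ and the $Q_j$ as above. Elements of $\Gamma_\infty$ preserve the modulus of the third coordinate of a vector and fix $\q$ up to sign. Also $R_3\q={\bf o}$, and $R_3$ multiplies the third coordinate of a lift of $z_j$ by $\langle\z_j,{\bf o}\rangle$. So \eqref{eq-claim} gives
$$
|\langle\gamma\q,\q\rangle|=\prod_{j=1}^n|\langle\z_j,{\bf o}\rangle|\ge1.
$$
The left side vanishes at the identity. Hence all such $\gamma$ lie outside a fixed neighbourhood of the identity. Since $\Gamma_\infty$ is a discrete infinite dihedral group, (a) follows. \qed

\subsection{Proof of Theorem \ref{thm-hor}}
Let $R={\rm diag}(-1,1,-1)$. As $t_1=t_2=0$, we have $RAR=A^{-1}$ and $RBR=B^{-1}$. Put
$$
R_1=AR=A^{1/2}RA^{-1/2},\qquad R_2=R,\qquad R_3=RB=B^{-1/2}RB^{1/2},
$$
where the square roots are obtained by halving $s_j$. These reflections satisfy the hypotheses of Theorem~\ref{thm-tri}, with common ideal point $\infty$. We have $A=R_1R_2$, $B=R_2R_3$ and $R_1(R_2R_1)^{n}R_3=A^{n+1}B$. Moreover
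$$
\tr(A^kB)=3+kS(kS-4\cos\theta),\qquad\tr(R_1R_2R_3)=-1-S^2+4iS\sin\theta.
$$
So condition (c) of Theorem~\ref{thm-hor} is condition (c) of Theorem~\ref{thm-tri}. It implies (a), because the even subgroup of $\Z_2*\Z_2*\Z_2$ is free on $R_1R_2$ and $R_2R_3$. Clearly (a) implies (b).

Finally, suppose (c) fails. If $S<4\cos\theta$, then $AB=R_1R_3$ has trace less than $3$, so the two mirrors meet and $AB$ is elliptic. Otherwise $R_1R_2R_3$ is elliptic. Then so is its square $AB^{-1}A^{-1}B$, which is conjugate to $[A,B]^{-1}$. Thus (b) fails. \qed

\subsection{Failure of the three-word criterion in general}\label{sec-example}
Take $(s_1,t_1)=(1,2)$ and $(s_2,t_2)=(0,1)$. Then $B\z=\z+i\langle\z,{\bf o}\rangle{\bf o}$. Consequently, for any $G\in{\rm SU}(2,1)$,
$$
\tr(GBG^{-1}B^{\pm1})=3\mp|\langle G{\bf o},{\bf o}\rangle|^2.
$$
We have $\langle A{\bf o},{\bf o}\rangle=-1+2i$. The traces of $AB$, $AB^{-1}$ and $[A,B]$ are $1-i$, $5+i$ and $8$. The function $f$ is positive at each of them, so all three elements are loxodromic. However, for $G=ABA$,
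$$
\langle G{\bf o},{\bf o}\rangle=(-4+4i)+i(-1+2i)^2=i.
$$
So $GBG^{-1}B$ has trace $2$ and is elliptic. Hence $A$ and $B$ do not freely generate a discrete group. All the inequalities involved are strict, so the same happens on an open set of parameters.

\end{document}
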